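\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Ob}{\overline{\Omega}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[$C^{1,\alpha}$ regularity without obliqueness]{$C^{1,\alpha}$ regularity for degenerate fully nonlinear elliptic equations without obliqueness: the Poincar\'e problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
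We prove $C^{1,\alpha}$ estimates up to the boundary for viscosity solutions of $|Du|^\gamma F(D^2u)=f$ under a first order boundary condition that need not be oblique. The boundary vector field may be tangent to the boundary on any closed set that traps none of its trajectories. The operator $F$ need not be convex, and the estimate involves only the supremum of $f$. We also treat trapped trajectories under a sharp damping condition, obtain the subelliptic gain of $1/(\ell+1)$ derivatives for tangency of order $\ell$, and allow the normal component of the field to change sign in the emergent way.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

We study the regularity up to the boundary of viscosity solutions to
\begin{equation}\label{equ}
\begin{cases}
|Du|^\gamma F(D^2u)=f & \text{in } \Omega,\\
\beta\cdot Du-\mu u=g & \text{on } \Gamma=\partial\Omega,
\end{cases}
\end{equation}
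where $\Omega\subset\R^n$ is a bounded domain with inner normal $\nu$, $F$ is uniformly elliptic, $\gamma\ge0$ and $\mu\ge0$. The vector field $\beta$ is \emph{not} assumed to be oblique. It may be tangent to $\Gamma$, or even vanish, on a set with nonempty interior.

Equations of this form were introduced by Birindelli and Demengel \cite{BD}. Imbert and Silvestre \cite{IS} proved the interior $C^{1,\alpha}$ estimate, and Ara\'ujo and Sirakov \cite{AS} found the sharp estimate for the Dirichlet problem.

For Neumann and oblique conditions with $\gamma=0$, the basic results are due to Lieberman and Trudinger \cite{LT}, Milakis and Silvestre \cite{MS}, and Li and Zhang \cite{LZ}. For $\gamma>0$, Banerjee and Verma \cite{BV} treated the Neumann condition, and Byun, Kim and Oh \cite{BKO} treated oblique conditions on $C^1$ domains. The latter result has been extended to other degeneracy laws and to Hamiltonian terms \cite{BO,BR,BKK,Huo}. This theory rests on the hypothesis $\beta\cdot\nu\ge\delta_0>0$, and its estimates depend on $\delta_0$.

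Without that hypothesis \eqref{equ} is the \emph{Poincar\'e problem}, which is not an elliptic boundary value problem for $n\geq 3$. Its linear theory is classical. We refer to H\"ormander \cite{Ho}, Egorov and Kondrat'ev \cite{EK}, Winzell \cite{Wi}, Guan and Sawyer \cite{GS} and the monograph \cite{Pan}, to Palagachev \cite{Pal} for VMO coefficients, and to Taira \cite{Ta} for fields $\beta$ that vanish. For fully nonlinear equations, Popivanov and Kutev \cite{PK} obtained comparison and existence results for viscosity solutions. We know of no H\"older estimate for the gradient at points of tangency, even when $\gamma=0$ and $F$ is convex.

The aim of this paper is to prove such an estimate. Theorem \ref{main} covers $\beta\cdot\nu\ge0$, with arbitrary tangency and with smooth transitions between Dirichlet, oblique and tangential conditions. Theorem \ref{emergent} covers fields of emergent type, such as a constant field on a ball. The exponent depends only on $n$, $\gamma$ and the ellipticity constants, and it is the optimal one when $F$ is linear. For nonlinear $F$ we do not claim that it is optimal, and we require more smoothness of $\Gamma$ and $\beta$ than is needed in the oblique case.

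The usual improvement of flatness cannot work here. At a point of tangency the blow-up problem says that the derivative in a fixed tangential direction vanishes on a hyperplane. Every solution independent of that direction satisfies this condition, however rough its trace may be. Regularity has to be brought in from distant points. In the linear theory this is often done by differentiating the equation along $\beta$, which our assumptions on $F$ and $f$ do not permit.

We instead write $\beta=\tau+a\nu$, with $\tau$ tangential, and read the boundary condition as an evolution equation for the trace:
\[
\tau\cdot Du=g+\mu u-a\,\partial_\nu u .
\]
We measure the trace by its mixed second differences on small parallelograms, normalized by $|h|^{1+\alpha-b}|k|^b$, where $h,k$ are the sides and $b$ is a small universal exponent. The main point is that \emph{on a nearly extremal parallelogram the second difference of $\partial_\nu u$ has a strict sign}. This follows by blow-up from a two-point Hopf lemma for the Pucci class. The term $a\,\partial_\nu u$ is therefore dissipative however small $a\ge0$ is, and moving the parallelogram along $\tau$ contradicts its extremality.

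Several ideas in this scheme come from elsewhere. Neumann problems were viewed as nonlocal equations for the trace in \cite{GuS}. The propagation of a modulus of continuity is modelled on Kiselev, Nazarov and Volberg \cite{KNV}, and the dichotomy in Lemma \ref{hopf} is familiar from H\"older estimates for nonlocal equations \cite{Sil}. The blow-up follows Simon \cite{Sim}. Our weights play the role of escape functions in the linear theory of propagation of singularities.

Section \ref{sec2} contains the statements and some preliminary lemmas. The two-point Hopf lemma is proved in Section \ref{sec3} and the a priori estimate in Section \ref{sec4}. Sections \ref{sec5} and \ref{sec6} contain the proofs of the two theorems.

\section{Preliminaries and main results}\label{sec2}

We write $\R^n_+=\{x_n>0\}$, $B_r^+=B_r\cap\R^n_+$ and $T_r=B_r\cap\{x_n=0\}$. The space $C^\theta$ is $C^{0,\theta}$ if $\theta\le1$ and $C^{1,\theta-1}$ if $1<\theta<2$. The Pucci operators with constants $0<\lambda\le\Lambda$ are denoted by $\M^\pm$. The class $S$ consists of the continuous functions $W$ with $\M^-(D^2W)\le0\le\M^+(D^2W)$ in the viscosity sense.

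Throughout, $n\ge2$, $\gamma\ge0$, $f\in C(\Ob)$, and
\[
F(0)=0,\qquad \M^-(M-M')\le F(M)-F(M')\le\M^+(M-M').
\]
We assume that $\Gamma\in C^3$ and $\beta,\mu\in C^2(\Gamma)$ with $\mu\ge0$. Put
\[
a=\beta\cdot\nu,\qquad \tau=\beta-a\nu,\qquad Z=\{x\in\Gamma:a(x)=0\}.
\]
Let $\Phi_t$ be the flow of $\tau$ on $\Gamma$. A \emph{forward trajectory} is a set $\{\Phi_t(x):t\ge0\}$. The rate at which the flow stretches lengths is bounded by
\[
\Theta(x)=\max\{\xi\cdot\partial_\xi\tau(x):\ \xi \text{ tangent to }\Gamma\text{ at }x,\ |\xi|=1\}.
\]
A \emph{weight} is a continuous function $\chi$ on $\Gamma$ whose derivative $\partial_\tau\chi$ along the flow exists and is continuous.

Let $\alpha_*=\alpha_*(n,\lambda,\Lambda)>0$ be the exponent of Lemma \ref{hopf}. If $F$ is linear, we set $\alpha_*=1$ instead. We fix
\begin{equation}\label{alpha}
\alpha\in(0,\alpha_*)\cap\Big(0,\frac1{1+\gamma}\Big].
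\end{equation}

\begin{thm}\label{main}
Suppose that $a\ge0$ on $\Gamma$ and that one of the following holds.
\begin{enumerate}
\item[(A)] No forward trajectory is contained in $Z$, and $\theta=1+\alpha$.
\item[(B)] There is a weight $\chi$ with $\mu+\partial_\tau\chi>(1+\alpha)\Theta$ on $Z$, and $\theta=1+\alpha$.
\item[(C)] There are $\ell\ge0$ and $c>0$ such that $\int_0^Ta(\Phi_t(x))\,dt\ge c\,T^{\ell+1}$ for all $x\in\Gamma$ and $0<T\le1$, and $\theta=1+\alpha-\frac1{\ell+1}$.
\end{enumerate}
If $g\in C^\theta(\Gamma)$, then every viscosity solution $u\in C(\Ob)$ of \eqref{equ} belongs to $C^{1,\alpha}(\Ob)$, and
\begin{equation}\label{est}
\norm{u}_{C^{1,\alpha}(\Ob)}\le C\Big(\norm{u}_\infty+\norm{f}_\infty^{\frac1{1+\gamma}}+\norm{g}_{C^\theta(\Gamma)}\Big).
\end{equation}
The constant $C$ depends only on $n,\lambda,\Lambda,\gamma,\alpha,\theta,\Omega,\beta$ and $\mu$.
\end{thm}

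For smooth data, (C) holds when $a$ vanishes to order at most $\ell$ along trajectories. The case $\ell=0$ is the oblique one. Condition (B) with $\chi=0$ covers $a\,\partial_\nu u-\mu u=g$ whenever $a+\mu>0$.

\begin{cor}\label{exist}
If in addition $\mu>0$ on $\Gamma$, then \eqref{equ} has a solution in $C^{1,\alpha}(\Ob)$. For $\gamma=0$ it is the only viscosity solution.
\end{cor}

We say that $\beta$ is \emph{emergent} if $\Gamma$ is the disjoint union of two open sets $\Gamma^\pm$ and their common boundary $E$, a compact $C^2$ hypersurface of $\Gamma$, such that:
\begin{itemize}
\item $\pm a\ge0$ on $\Gamma^\pm$;
\item $\tau$ crosses $E$ transversally from $\Gamma^+$ to $\Gamma^-$;
\item no forward trajectory of $\pm\tau$ is contained in $Z\cap\Gamma^\pm$.
\end{itemize}
As in the linear theory, one then prescribes the solution on $E$.

\begin{thm}\label{emergent}
Let $\beta$ be emergent, $g\in C^{1,\alpha}(\Gamma)$ and $\phi\in C^{1,\alpha}(E)$. Let $u\in C(\Ob)$ be a viscosity solution of
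\[
|Du|^\gamma F(D^2u)=f\ \text{ in }\Omega,\qquad \pm\beta\cdot Du=\pm g\ \text{ on }\Gamma^\pm,
\]
with $u=\phi$ on $E$. Then $u\in C^{1,\alpha}(\Ob)$, and
\begin{equation}\label{est2}
\norm{u}_{C^{1,\alpha}(\Ob)}\le C\Big(\norm{u}_\infty+\norm{f}_\infty^{\frac1{1+\gamma}}+\norm{g}_{C^{1,\alpha}(\Gamma)}+\norm{\phi}_{C^{1,\alpha}(E)}\Big),
\end{equation}
where $C$ depends only on $n,\lambda,\Lambda,\gamma,\alpha,\Omega,\beta$ and $E$.
\end{thm}

\begin{rmk}
The bound $\alpha\le1/(1+\gamma)$ is forced by the function $|x|^{1+1/(1+\gamma)}$, and the gain $1/(\ell+1)$ in (C) is the one of the linear theory \cite{Ho,GS}. Harmonic functions show that the other hypotheses are needed. In (i) and (ii) the data are smooth, $T_1\subset\Gamma$ and $Z=\overline{T_{1/2}}$.
\begin{enumerate}
\item[(i)] \emph{The inequality in (B) must be strict.} Let $\tau=x'$ on $T_1$ and $\mu=1+\alpha$, so that equality holds with $\chi=0$. Let the trace of $u$ be smooth away from $0$ and equal to $|x'|^{1+\alpha}\log|x'|$ near $0$. Then $g=|x'|^{1+\alpha}$ near $0$. Hence $g\in C^{1,\alpha}$, but $u\notin C^{1,\alpha}$.
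\item[(ii)] \emph{The value of $\theta$ in (A) cannot be lowered.} Let $n\ge3$, $\mu=0$ and $\tau=e_1$ on $T_1$. Let the trace of $u$ be $\zeta(x')|x_2|^{\theta'}$, where $1<\theta'<1+\alpha$ and $\zeta$ is a cutoff supported in $T_{1/4}$. Then $g\in C^{\theta'}$, but $u\notin C^{1,\alpha}$.
\item[(iii)] \emph{If $a$ changes sign, the datum on $E$ cannot be dropped.} Let $n\ge3$, $\Omega=B_1$ and $\beta=e_n$. The functions $\operatorname{Re}(x_1+ix_2)^j$ are uniformly bounded and have $g=0$, but their gradients are not uniformly bounded.
\end{enumerate}
\end{rmk}

We use the usual, weakest form of the boundary condition \cite{CIL}.

\begin{defn}
A function $u\in C(\Ob)$ is a viscosity subsolution of \eqref{equ} if, whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum relative to $\Ob$ at $x$, either $|D\varphi|^\gamma F(D^2\varphi)\ge f$ at $x$, or $x\in\Gamma$ and $\beta\cdot D\varphi-\mu u\ge g$ at $x$. Supersolutions are defined with minima and reversed inequalities. A solution is both a subsolution and a supersolution.
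\end{defn}

We recall some facts from \cite[Chapters 4 and 5]{CC}. The class $S$ satisfies the Harnack inequality. The difference of two solutions of $F(D^2u)=f$ belongs to $S$. There is $\bar\alpha=\bar\alpha(n,\lambda,\Lambda)\in(0,1)$ such that functions in $S$ satisfy interior $C^{\bar\alpha}$ estimates and solutions of $F(D^2u)=0$ satisfy interior $C^{1,\bar\alpha}$ estimates. When $F$ is linear we only deal with linear equations with constant coefficients, and we take $\bar\alpha=1$.

Fix $L$ with $\lambda(L+1)>\Lambda(n-1)$ and set
\[
H(y)=1-|y+e_n|^{-L}.
\]
Then $\M^+(D^2H)<0$ and $DH\ne0$ away from $-e_n$. Moreover $H(0)=0$ and $H(y)\ge c|y|^2$ in $\overline{B_1^+}$.

\begin{lem}\label{escape}
Let $e\ge0$ be continuous on $\Gamma$, and suppose that every forward trajectory meets $\{e>0\}$. Then there are $c,T>0$ and a weight $\chi_0$ with $\partial_\tau\chi_0\ge c-Te$. In particular, (A) implies (B).
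\end{lem}

\begin{proof}
By compactness there are $c,T>0$ with $\int_0^Te(\Phi_t(x))\,dt\ge c$ for all $x\in\Gamma$. The function $\chi_0(x)=\int_0^T(T-t)e(\Phi_t(x))\,dt$ satisfies
\[
\partial_\tau\chi_0(x)=\int_0^Te(\Phi_t(x))\,dt-Te(x).
\]
Under (A), take $e=a$ and let $\chi$ be a large multiple of $\chi_0$.
\end{proof}

\begin{lem}\label{test}
Let $u$ be a viscosity subsolution of \eqref{equ} and let $w\in C^1(\Ob)$. If $u-w$ has a local maximum at $x_0\in\Gamma$, then $\beta\cdot Dw-\mu u\ge g$ at $x_0$. The symmetric statement holds for supersolutions.
\end{lem}

\begin{proof}
Assume $x_0=0$ and $\nu(0)=e_n$, and put $p=Dw(0)$. For small $\varepsilon,\rho>0$ let
\[
\varphi(x)=u(0)+p\cdot x+\varepsilon\rho H(x/\rho).
\]
We have $u(x)\le u(0)+p\cdot x+o(|x|)$, and $x_n\ge-C\rho^2$ in $\Ob\cap\overline{B_\rho}$. For fixed $\varepsilon$ and small $\rho$ it follows that $u<\varphi$ on $\Ob\cap\partial B_\rho$. Since $u(0)=\varphi(0)$, the function $u-\varphi$ has a local maximum at some $x_\rho\in\Ob\cap B_\rho$.

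There $F(D^2\varphi)\le-c\varepsilon/\rho$. If $\varepsilon$ is small, $|D\varphi|$ is bounded below independently of $\rho$, whether or not $p=0$. So the interior inequality fails for small $\rho$. Hence $x_\rho\in\Gamma$ and $\beta\cdot D\varphi-\mu u\ge g$ at $x_\rho$. Let $\rho\to0$ and then $\varepsilon\to0$.
\end{proof}

Strictly oblique problems will serve as approximations. We need to know that their exponent, unlike their constant, does not deteriorate with the obliqueness.

\begin{lem}\label{oblique}
Let $a>0$ and $\mu>0$ on $\Gamma$, let $g\in C^2(\Gamma)$, and let $0<\alpha<\bar\alpha$. The problem
\[
F(D^2w)-w=f\ \text{ in }\Omega,\qquad \beta\cdot Dw-\mu w=g\ \text{ on }\Gamma
\]
has a unique viscosity solution. It belongs to $C^{1,\alpha}(\Ob)$, satisfies the boundary condition pointwise, and $\norm{w}_{C^{1,\alpha}}\le C(\norm f_\infty+\norm g_{C^2})$. Here $C$ may depend on $\min a$ and $\min\mu$.
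\end{lem}

\begin{proof}
Existence and uniqueness are proved in \cite{Is,Ba}, and comparison with constants bounds $w$. By Lemma \ref{test} the boundary condition holds in the stronger sense of \cite{BKO,LZ}, and it holds pointwise once $w\in C^1(\Ob)$.

By \cite[Theorem 2.1 and Corollary 2.1]{BKO} with $\gamma=0$, the $C^{1,\alpha}$ estimate holds for $\alpha<\alpha_0$, provided that solutions of the model problem
\[
F(D^2v)=0\ \text{ in }B_1^+,\qquad e\cdot Dv=0\ \text{ on }T_1
\]
satisfy $\norm v_{C^{1,\alpha_0}(B_{1/2}^+)}\le C\norm v_\infty$ for constant oblique vectors $e$. By \cite{LZ} this is true for some $\alpha_0>0$ depending on the obliqueness. We show that it is true for every $\alpha_0<\bar\alpha$.

Normalize so that $e\cdot e_n=1$ and $\norm v_\infty=1$. The function $e\cdot Dv$ is a limit of difference quotients, so it belongs to $S$. It is locally bounded and vanishes on $T_1$, so $|e\cdot Dv|\le Cx_n$ in $B_{3/4}^+$. For $z\in T_{2/3}$ let $J(r)$ be the uniform distance from $v$ to the affine functions on $B_r^+(z)$. If $\rho$ is small and $r\le\rho/2$, then $|v(x+\rho e)-v(x)|\le C\rho^2$ in $B_r^+(z)$. The interior estimate in $B_\rho(z+\rho e)$ therefore gives
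\[
J(r)\le C(r/\rho)^{1+\bar\alpha}J\big((1+|e|)\rho\big)+C\rho^2 .
\]
Iteration yields $J(r)\le Cr^{1+\alpha_0}$ for each $\alpha_0<\bar\alpha$. Together with the interior estimate this proves the claim.
\end{proof}

\section{A two-point Hopf lemma in the half-space}\label{sec3}

In this section constants depend only on $n,\lambda,\Lambda$.

\begin{lem}\label{PL}
Let $W\in C(\overline{\R^n_+})$ belong to $S$ in $\R^n_+$. For $R>0$ and $K\ge4$,
\begin{equation}\label{PLest}
\sup_{B_R^+}W^+\le\sup_{T_{KR}}W^++\frac{C_0}{K}\sup_{B_{KR}^+}W^+ .
\end{equation}
In particular, if $W\le0$ on $\partial\R^n_+$ and $W=o(|y|)$ at infinity, then $W\le0$.
\end{lem}

\begin{proof}
For $z\in T_R$, the maximum principle in $B_{KR/2}^+(z)$ gives
\[
W(y)\le\sup_{T_{KR}}W^++C\,H\Big(\frac{2(y-z)}{KR}\Big)\sup_{B_{KR}^+}W^+ .
\]
Take $y=z+y_ne_n$ with $y_n<R$, and use $H(te_n)\le Lt$. For the last assertion let $K\to\infty$.
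\end{proof}

\begin{lem}\label{hopf}
There is $\alpha_*=\alpha_*(n,\lambda,\Lambda)\in(0,\bar\alpha]$ such that the following holds with $b=\alpha_*$. Let $W\in C^1(\overline{\R^n_+})$ belong to $S$ in $\R^n_+$, with $W=O(|y|^b)$ at infinity. Suppose that
\[
|W(z)-W(z')|\le|z-z'|^b\quad\text{for all }z,z'\in\partial\R^n_+,
\]
and that $W(k)-W(0)=1$ for some unit vector $k\in\partial\R^n_+$. Then
\[
\partial_nW(k)<\partial_nW(0).
\]
If $W$ solves a linear elliptic equation $A_{ij}\partial_{ij}W=0$ with constant coefficients, the same holds for every $b\in(0,1)$.
\end{lem}

\begin{proof}
We may assume $W(0)=0$. Let $b\le1/2$. The constants below do not depend on $b$.

On $\partial\R^n_+$ we have $W(z)\le|z|^b\le1+2b|z|^{1/2}$. The function $J(R)=R^{-1/2}\sup_{B_R^+}(W-1)^+$ is bounded for $R\ge1$. Applying \eqref{PLest} to $W-1$ with $K=\max\{4,4C_0^2\}$ gives $J(R)\le Cb+\frac12J(KR)$. Hence $J\le 2Cb$, and so
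\begin{equation}\label{h1}
W\le1+C_1b\quad\text{in }B_4^+ .
\end{equation}

On $T_{1/2}(k)$ we have $|z|^b\le1+b\,k\cdot(z-k)+Cb|z-k|^2$. By this and \eqref{h1}, if $C_2$ is large the function
\[
Y(y)=1+b\,k\cdot(y-k)+C_2b\,H(y-k)-W(y)
\]
is nonnegative on $\partial B_{1/2}^+(k)$. Since $\M^-(D^2Y)\le0$, it is nonnegative in $B_{1/2}^+(k)$. Also $Y(k)=0$.

Let $p=k/2+e_n$. The Harnack inequality for $1+C_1b-W$ gives
\[
Y\ge c\,(1-W(p))-Cb\quad\text{in }B_{1/8}(k+e_n/4).
\]
The Hopf barrier in $B_{1/4}(k+e_n/4)$ shows that $\partial_nY(k)\ge c\inf_{B_{1/8}(k+e_n/4)}Y$. Therefore
\[
\partial_nW(k)\le C_3b-c_3\,(1-W(p)).
\]
The function $1-W(k-y',y_n)$ satisfies the same hypotheses as $W$. Applying the last inequality to it, we get
\[
-\partial_nW(0)\le C_3b-c_3W(p).
\]
Adding, $\partial_nW(k)-\partial_nW(0)\le2C_3b-c_3$. We take $\alpha_*=\min\{\bar\alpha,1/2,c_3/(4C_3)\}$.

In the linear case $V=W(\cdot+k)-W-1$ solves the same equation. It is nonpositive by Lemma \ref{PL}, and $V(0)=0$. It does not vanish identically, because $W(2k)-W(0)\le2^b<2$. The classical Hopf lemma gives $\partial_nV(0)<0$.
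\end{proof}

\section{A priori estimates along the tangential flow}\label{sec4}

\begin{prop}\label{apriori}
Assume the hypotheses of Theorem \ref{main} and let $0\le\epsilon\le1$. Let $u\in C^{1,\alpha}(\Ob)$ be a viscosity solution of $|Du|^\gamma F(D^2u)=f$ in $\Omega$ with
\[
(\beta+\epsilon\nu)\cdot Du-\mu u=g\quad\text{pointwise on }\Gamma.
\]
Then \eqref{est} holds, with $C$ independent of $\epsilon$.
\end{prop}

We first introduce the quantity to be propagated. Let $b=\alpha_*$, or fix any $b\in(\alpha,1)$ if $F$ is linear. Put $s=1+\alpha-b\in(0,1)$. A \emph{quadruple} is a point $\bx=(x_0,x_1,x_2,x_3)\in\Gamma^4$ with $x_1\ne x_0$ and $x_2\neq x_0$. We write
\begin{gather*}
h=x_1-x_0,\qquad k=x_2-x_0,\qquad m=x_3-x_1-x_2+x_0,\qquad r=|k|,\\
\omega=\big(|h|^{2s}|k|^{2b}+|m|^2\big)^{1/2},\qquad
\Box\varphi=\varphi(x_3)-\varphi(x_1)-\varphi(x_2)+\varphi(x_0).
\end{gather*}
The vector $m$ measures how far $\bx$ is from a parallelogram.

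Functions on $\Ob$ or $\Gamma$ are extended to $\R^n$ by a fixed linear operator, bounded on the H\"older spaces that occur. Comparing $x_3$ with $x_0+h+k$ gives
\begin{equation}\label{box}
|\Box\varphi|\le\norm{D\varphi}_\infty|m|+[D\varphi]_\alpha\,|h|^s|k|^b\min\Big\{\Big(\frac{|h|}{|k|}\Big)^{1-s},\Big(\frac{|k|}{|h|}\Big)^{1-b}\Big\}.
\end{equation}
Similarly $|\Box\varphi|\le C\norm\varphi_{C^2}(|m|+|h||k|)$. We also use the product rule
\begin{equation}\label{product}
\Box(\varphi\psi)=\varphi(x_0)\Box\psi+\psi(x_0)\Box\varphi+\Box\big[(\varphi-\varphi(x_0))(\psi-\psi(x_0))\big].
\end{equation}

The next three lemmas do not involve the boundary condition. They concern a sequence $u_j\in C^{1,\alpha}(\Ob)$ of solutions of $|Du_j|^\gamma F_j(D^2u_j)=f_j$ such that
\begin{equation}\label{seq}
[Du_j]_{\alpha;\Omega}=1,\qquad \norm{u_j}_{C^1(\Ob)}+\norm{f_j}_\infty\to0 .
\end{equation}
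The operators $F_j$ have ellipticity constants $\lambda,\Lambda$, and they are linear if $F$ is. Given a continuous function $\chi$ on $\Gamma$, define
\[
Q_j(\bx)=e^{\chi(x_0)}\frac{\Box u_j}{\omega},\qquad N_j=\sup_\bx|Q_j(\bx)|,\qquad v_j=\partial_\nu u_j\ \text{ on }\Gamma.
\]
By \eqref{box} the numbers $N_j$ are bounded. We pass to subsequences freely and assume $N_j\to N$. Replacing $u_j$ by $-u_j$, and the data accordingly, we also assume $N_j=\sup Q_j$.

\begin{lem}\label{blow}
Let $y_j\in\Ob$, $y_j\to\bar x$ and $r_j\to0$. Along a subsequence, the functions
\[
U_j(y)=r_j^{-1-\alpha}\big(u_j(y_j+r_jy)-u_j(y_j)-r_jDu_j(y_j)\cdot y\big)
\]
converge in $C^1_{\rm loc}(\R^n)$ to a function $U$, and $(\Omega-y_j)/r_j$ converges to a set $\Pi$, which is $\R^n$ or a half-space. We have $|DU(y)|\le C|y|^\alpha$, and $F_\infty(D^2U)=0$ in $\Pi$ for an operator $F_\infty$ of the same class. If $\Pi$ is a half-space, then
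\begin{equation}\label{limit}
|U(z+h+k)-U(z+h)-U(z+k)+U(z)|\le Ne^{-\chi(\bar x)}|h|^s|k|^b
\end{equation}
for all $z\in\partial\Pi$ and all $h,k$ parallel to $\partial\Pi$.
\end{lem}

\begin{proof}
Compactness and the bound on $DU$ follow from \eqref{seq}. Let $q_j=r_j^{-\alpha}Du_j(y_j)$ and $\hat F_j(M)=r_j^{1-\alpha}F_j(r_j^{\alpha-1}M)$. Then
\[
|DU_j+q_j|^\gamma\hat F_j(D^2U_j)=r_j^{1-\alpha(1+\gamma)}f_j(y_j+r_jy),
\]
and the right side tends to $0$ by \eqref{alpha}. We may assume $\hat F_j\to F_\infty$ locally uniformly. If $|q_j|\to\infty$, we divide by $|q_j|^\gamma$ and pass to the limit. If $q_j\to q$, we obtain $|DU+q|^\gamma F_\infty(D^2U)=0$, which implies $F_\infty(D^2U)=0$ by \cite[Lemma 6]{IS}.

A parallelogram in $\partial\Pi$ is the limit of rescaled quadruples with $m=O(r_j^2)$, obtained by projecting onto $\Gamma$ from its tangent plane at a point nearest to $y_j$. For these quadruples
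\begin{equation}\label{boxU}
\Box u_j=r_j^{1+\alpha}\,\Box U_j+Du_j(y_j)\cdot m,
\end{equation}
where $\Box U_j$ is taken at the rescaled points. Thus $|Q_j|\le N_j$ gives \eqref{limit}.
\end{proof}

\begin{lem}\label{positive}
$N>0$.
\end{lem}

\begin{proof}
Choose $y_j,y_j'\in\Omega$ with $|Du_j(y_j)-Du_j(y_j')|\ge\frac12r_j^\alpha$, where $r_j=|y_j-y_j'|>0$. By \eqref{seq}, $r_j\to0$. The limit $U$ in Lemma \ref{blow} is then not affine in $\Pi$.

For $h$ that leaves $\Pi$ invariant, $W=U(\cdot+h)-U$ belongs to $S$ and is $O(|y|^\alpha)$ at infinity. If $\Pi=\R^n$, then each $W$ is constant because $\alpha<\bar\alpha$. So $U$ is affine, which is impossible.

Hence $\Pi$ is a half-space. If $N=0$, then $W$ is constant on $\partial\Pi$ by \eqref{limit}, and so in $\Pi$ by Lemma \ref{PL}. Thus $U$ is an affine function plus a function of $\dist(y,\partial\Pi)$. The equation then forces $U$ to be affine, which is again impossible.
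\end{proof}

\begin{lem}\label{key}
The following hold.
\begin{enumerate}
\item[(i)] Uniformly over quadruples with $Q_j(\bx)\ge N/2$, we have $r\to0$ as $j\to\infty$. For large $j$ these quadruples satisfy $|h|\approx r$, $|m|\le Cr^{1+\alpha}$ and $\Box u_j\approx\omega\approx r^{1+\alpha}$.
\item[(ii)] If $Q_j(\bx_j)\to N$, then $m=o(r^{1+\alpha})$ and $\limsup r^{-\alpha}\,\Box v_j<0$ along the sequence $\bx_j$.
\item[(iii)] There is $\eta_0\in(0,N/2)$ such that, for large $j$, $Q_j(\bx)\ge N-\eta_0$ implies $\Box v_j<0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\Box u_j\ge c\,\omega$, and the first term on the right of \eqref{box} is $o(\omega)$. So the minimum in \eqref{box} is bounded below and $\omega\le C|h|^s|k|^b$. This gives all the comparisons. Finally $c\,r^{1+\alpha}\le\Box u_j\le C\norm{Du_j}_\infty r$, so $r\to0$.

(ii) It suffices to show that every subsequence has a further subsequence on which the claims hold. Apply Lemma \ref{blow} with $y_j$ the point $x_0$ of $\bx_j$ and $r_j=r$. After a rotation, $\Pi=\R^n_+$. By (i), the rescaled quadruples converge to $(0,\bar h,\bar k,\bar h+\bar k)$, where $\bar h,\bar k\in\partial\R^n_+$, $\bar h\ne0$ and $|\bar k|=1$.

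The identity \eqref{boxU} holds here too, and its last term is $o(r^{1+\alpha})$. Hence
\[
U(\bar h+\bar k)-U(\bar h)-U(\bar k)+U(0)=Ne^{-\chi(\bar x)}\lim\Big(|\bar h|^{2s}+\frac{|m|^2}{r^{2+2\alpha}}\Big)^{1/2}.
\]
By \eqref{limit} the left side is at most $Ne^{-\chi(\bar x)}|\bar h|^s$. So $m=o(r^{1+\alpha})$, and equality holds in \eqref{limit} for this parallelogram. The function
\[
W=\frac{U(\cdot+\bar h)-U}{Ne^{-\chi(\bar x)}|\bar h|^s}
\]
therefore satisfies the hypotheses of Lemma \ref{hopf} with $k=\bar k$. Since $\Box v_j=\nu(x_0)\cdot\Box Du_j+o(r)$ and $U_j\to U$ in $C^1_{\rm loc}$,
\[
r^{-\alpha}\,\Box v_j\to Ne^{-\chi(\bar x)}|\bar h|^s\big(\partial_nW(\bar k)-\partial_nW(0)\big)<0 .
\]

(iii) Otherwise a subsequence would contradict (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Suppose the estimate fails. Dividing the offending solutions by $[Du]_{\alpha;\Omega}$ and using interpolation, we obtain a sequence satisfying \eqref{seq} and
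\begin{equation}\label{bc}
\tau\cdot Du_j=g_j+\mu u_j-(a+\epsilon_j)v_j\ \text{ on }\Gamma,\qquad \epsilon_j\in[0,1],\qquad \norm{g_j}_{C^\theta}\to0 .
\end{equation}
By Lemma \ref{escape} we need only consider (B) and (C). We use the given weight $\chi$ in case (B), and $\chi=0$ in case (C). The flow $\Phi_t$ acts on quadruples by moving all four points, and a prime denotes the derivative along this action.

\smallskip
Step 1. Let $Q_j(\bx_j)\to N$ and $x_0\to\bar x$. We claim that, at $\bx_j$,
\begin{equation}\label{diff}
\frac{Q_j'}{Q_j}\ge\big(\mu+\partial_\tau\chi-(1+\alpha)\Theta\big)(\bar x)+c\,\frac{a(x_0)}{r}-C\norm{g_j}_{C^\theta}\,r^{\theta-1-\alpha}-o(1)
\end{equation}
for some $c>0$. We start from
\[
\frac{Q_j'}{Q_j}=\partial_\tau\chi(x_0)-\frac{\omega'}{\omega}+\frac{\Box(\tau\cdot Du_j)}{\Box u_j}.
\]
Since $h'=\tau(x_1)-\tau(x_0)$, we have $|h|'/|h|\le\Theta(x_0)+O(r)$, and likewise for $k$. Also $m'=\Box\tau=O(|m|+r^2)$. As $m=o(r^{1+\alpha})$ and $s+b=1+\alpha$, this gives
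\[
\omega'/\omega\le(1+\alpha)\Theta(\bar x)+o(1).
\]

Next we apply $\Box$ to \eqref{bc}. We have $|\Box g_j|\le C\norm{g_j}_{C^\theta}r^\theta$. By \eqref{product} and \eqref{seq},
\[
\Box(\mu u_j)=\mu(x_0)\,\Box u_j+o(r^{1+\alpha}).
\]
The functions $v_j$ are bounded in $C^\alpha(\Gamma)$ and tend to $0$ uniformly. So \eqref{product} and Lemma \ref{key}(ii) give
\[
-\Box\big((a+\epsilon_j)v_j\big)\ge c\,a(x_0)\,r^\alpha-C\,|D_\Gamma a(x_0)|\,r^{1+\alpha}-o(r^{1+\alpha}),
\]
where $D_\Gamma$ is the tangential gradient. If $a(\bar x)=0$, then $D_\Gamma a(\bar x)=0$ because $a\ge0$, so the middle term is $o(r^{1+\alpha})$. If $a(\bar x)>0$, the middle term is absorbed by the first. Dividing by $\Box u_j\approx r^{1+\alpha}$ proves \eqref{diff}.

\smallskip
Step 2. Assume (B). Choose $\bx_j$ with $Q_j(\bx_j)\to N$. Since $Q_j$ is bounded, $Q_j(\Phi_t\bx_j)-t/j$ attains its maximum over $t\ge0$. Replace $\bx_j$ by the corresponding quadruple. Then still $Q_j(\bx_j)\to N$, and now $Q_j'(\bx_j)\le1/j$.

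On the other hand $\theta=1+\alpha$, so the right side of \eqref{diff} has a positive lower limit. This follows from (B) if $\bar x\in Z$, and from $a(x_0)/r\to\infty$ if $\bar x\notin Z$. We have reached a contradiction.

\smallskip
Step 3. Assume (C). Choose $\bx_j$ with $Q_j(\bx_j)\to N$, and let $r_j$ and $x_0^j$ be its size $r$ and its first point. Put
\[
T_j=r_j^{1/(\ell+1)},\qquad I_j(t)=\int_0^ta(\Phi_{t'}(x_0^j))\,dt',
\]
so that $I_j(T_j)\ge c\,r_j$. Choose $\delta_j\to0$ so slowly that $N_j-Q_j(\bx_j)+T_j+\norm{g_j}_{C^\theta}=o(\delta_j)$, and consider
\[
P_j(t)=Q_j(\Phi_t\bx_j)+\delta_j\frac{t}{T_j}-2\delta_j\frac{I_j(t)}{I_j(T_j)},\qquad 0\le t\le T_j .
\]
For large $j$ we have $P_j(T_j)\le N_j-\delta_j<P_j(0)$. So $P_j$ attains its maximum at some $t_j<T_j$, and $P_j'(t_j)\le0$. The quadruple $\Phi_{t_j}\bx_j$ has $Q_j\ge Q_j(\bx_j)-\delta_j\to N$ and $r\approx r_j$, and it satisfies
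\[
Q_j'\le-\frac{\delta_j}{T_j}+C\delta_j\frac{a(x_0)}{r}.
\]
Since $r^{\theta-1-\alpha}\approx1/T_j$, \eqref{diff} gives at the same quadruple
\[
Q_j'\ge c\,\frac{a(x_0)}{r}-\frac{C\big(T_j+\norm{g_j}_{C^\theta}\big)}{T_j}.
\]
These two inequalities are incompatible for large $j$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

We first construct regular solutions. We then show that any viscosity solution is a uniform limit of such solutions.

\begin{lem}\label{solve}
Assume the hypotheses of Theorem \ref{main}, let $\mu>0$ on $\Gamma$, and let $\kappa\in\{0,1\}$. There is $w\in C^{1,\alpha}(\Ob)$ that solves $|Dw|^\gamma F(D^2w)=f+\kappa w$ in $\Omega$ in the viscosity sense and $\beta\cdot Dw-\mu w=g$ pointwise on $\Gamma$.
\end{lem}

\begin{proof}
For $0<\epsilon\le1$ choose $g_\epsilon\in C^2(\Gamma)$, bounded in $C^\theta$, with $g_\epsilon\to g$ uniformly. Let $\mathcal T(t)=\max\{-M,\min\{t,M\}\}$, with $M$ to be fixed. Given $v\in C^1(\Ob)$, let $w$ be the solution of
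\[
F(D^2w)-w=\frac{f+\kappa\mathcal T(v)}{(|Dv|^2+\epsilon)^{\gamma/2}}-\mathcal T(v)\ \text{ in }\Omega,\qquad
(\beta+\epsilon\nu)\cdot Dw-\mu w=g_\epsilon\ \text{ on }\Gamma
\]
provided by Lemma \ref{oblique}. The map $v\mapsto w$ has bounded range in $C^{1,\alpha}(\Ob)$. It is continuous on $C^1(\Ob)$ by uniqueness and stability. Schauder's theorem gives a fixed point $w_\epsilon$.

We bound $w_\epsilon$ independently of $\epsilon$ and $M$. Let $\Psi=K'-K(x_1+R)^2$, where $x_1+R\ge1$ on $\Ob$. Choose $K\ge1$ with $2\lambda K>\norm f_\infty$. Then choose $K'$ so large that $\Psi\ge0$ in $\Ob$ and $(\beta+\epsilon\nu)\cdot D\Psi-\mu\Psi<g_\epsilon$ on $\Gamma$ for all $\epsilon$.

Suppose $w_\epsilon-\Psi$ has a positive maximum. By the choice of $K'$ it is not attained on $\Gamma$. At an interior maximum point $w_\epsilon>0$ and $|Dw_\epsilon|=|D\Psi|\ge1$, so the equation gives
\[
-2\lambda K\ge F(D^2\Psi)\ge-\norm f_\infty,
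\]
which is false. Thus $w_\epsilon\le K'$. The lower bound is symmetric.

Taking $M$ larger than these bounds, we obtain
\[
(|Dw_\epsilon|^2+\epsilon)^{\gamma/2}F(D^2w_\epsilon)=f+\kappa w_\epsilon .
\]
Since $w_\epsilon\in C^1(\Ob)$, it also solves $|Dw_\epsilon|^\gamma F(D^2w_\epsilon)=f_\epsilon$ with a continuous function $f_\epsilon$ satisfying $|f_\epsilon|\le|f|+M$. By Proposition \ref{apriori}, the functions $w_\epsilon$ are bounded in $C^{1,\alpha}(\Ob)$. A subsequence converges in $C^1(\Ob)$ to the required solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\varepsilon<1$. Choose $\tilde u\in C^2(\Ob)$ with $\norm{u-\tilde u}_\infty\le\varepsilon$, and then $\eta>0$ with $\eta(1+\norm{\tilde u}_{C^2})\le\varepsilon$. The hypotheses of the theorem persist when $\mu$ is replaced by $\mu+\eta$. So Lemma \ref{solve} gives $w\in C^{1,\alpha}(\Ob)$ with
\[
|Dw|^\gamma F(D^2w)=f+w-u\ \text{ in }\Omega,\qquad \beta\cdot Dw-\mu w=g+\eta(w-\tilde u)\ \text{ on }\Gamma .
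\]

We claim that $|u-w|\le\varepsilon$. Suppose that $\max(u-w)>\varepsilon$. At a maximum point on $\Gamma$ we would have $w<\tilde u$ and $w<u$. This gives $\beta\cdot Dw-\mu u<g$, contrary to Lemma \ref{test}. So all maximum points are interior.

We double variables and apply \cite[Theorem 3.2]{CIL}. This yields points $x,y$, converging to a maximum point, a vector $p$ and matrices $X\le Y$ such that
\[
f(x)\le|p|^\gamma F(X)\le|p|^\gamma F(Y)\le f(y)+w(y)-u(y).
\]
In the limit $\max(u-w)\le0$, a contradiction. The bound on $w-u$ is proved in the same way.

Now apply Proposition \ref{apriori} to $w$, with $\epsilon=0$, the original coefficient $\mu$, and boundary datum $g+\eta(w-\tilde u)$:
\[
\norm w_{C^{1,\alpha}}\le C\Big(\norm u_\infty+(\norm f_\infty+\varepsilon)^{\frac1{1+\gamma}}+\norm g_{C^\theta}+\varepsilon+\varepsilon\norm w_{C^{1,\alpha}}\Big).
\]
For small $\varepsilon$ the last term is absorbed. As $\varepsilon\to0$ we have $w\to u$ uniformly. Hence $u\in C^{1,\alpha}(\Ob)$ and \eqref{est} holds.
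\end{proof}

\begin{proof}[Proof of Corollary \ref{exist}]
Existence is Lemma \ref{solve} with $\kappa=0$. Since $a\ge0$, a $C^1$ function satisfying the boundary condition pointwise satisfies it in the viscosity sense.

Let $\gamma=0$. By Theorem \ref{main} and Lemma \ref{test}, the difference $v$ of two solutions is in $C^1(\Ob)$ and satisfies $\beta\cdot Dv=\mu v$ on $\Gamma$. It belongs to $S$, so it attains its maximum on $\Gamma$. At such a point $\beta\cdot Dv\le0$. Thus $v\le0$, and by symmetry $v=0$.
\end{proof}

\section{Proof of Theorem \ref{emergent}}\label{sec6}

For small $d_1>0$, the map $(z,d)\mapsto\Phi_d(z)$, with $z\in E$ and $|d|\le2d_1$, gives $C^2$ coordinates near $E$. In these coordinates $\tau=\partial_d$, $\pm d<0$ on $\Gamma^\pm$, and $|a|\le C|d|$. Points outside this neighborhood are regarded as having $|d|>2d_1$. Put $X=\pm\tau$ on $\Gamma^\pm$, so that the flow of $X$ moves towards $E$.

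Let $0\le\zeta\le1$ be smooth, with $\zeta=0$ on $[-1,1]$ and $\zeta=1$ outside $[-2,2]$. For small $\delta>0$ set $a_\delta=a\,\zeta(d/\delta)$. Then
\begin{equation}\label{adelta}
|Da_\delta|\le C,\qquad |D^2a_\delta|\le C\big(1+\delta^{-1}\mathbf 1_{\{|d|\le2\delta\}}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{emergent}]
Step 1. We construct a weight. Let $K=2\norm{D_\Gamma\tau}_\infty+1$. Every forward trajectory of $\pm\tau$ meets the set where $e=|a|+\dist(\cdot,\Gamma^\pm)$ is positive. Lemma \ref{escape} therefore gives $\chi^\pm$ with $\partial_X\chi^\pm\ge K$ on $Z\cap\Gamma^\pm$.

Let $\vartheta$ be a smooth nonincreasing function of $|d|$, equal to $1$ near $E$ and to $0$ for $|d|\ge d_1$. Set
\[
\chi=(1-\vartheta)\chi^\pm+\vartheta\,(K'-K|d|)\quad\text{on }\overline{\Gamma^\pm}.
\]
This function is continuous on $\Gamma$, and $\partial_X\chi$ is bounded and continuous off $E$. Since $\partial_X\vartheta\ge0$, for large $K'$ we have $\partial_X\chi\ge K$ on $Z\setminus E$.

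\smallskip
Step 2. We claim that \eqref{est2} holds, uniformly for small $\delta$, for $C^{1,\alpha}(\Ob)$ solutions of the equation that satisfy
\begin{equation}\label{bcd}
\tau\cdot Du+a_\delta\,\partial_\nu u=g\ \text{ on }\Gamma,\qquad u=\phi\ \text{ on }E .
\end{equation}
If not, there is a sequence satisfying \eqref{seq} and \eqref{bcd}, with $\delta_j\to0$ and with $g_j,\phi_j\to0$ in $C^{1,\alpha}$. Define $Q_j$ using the function $\chi$ of Step 1. We move a quadruple by the flow of $\pm\tau$ when its point $x_0$ lies in $\Gamma^\pm$. Let $d_0\in(0,d_1)$ be a constant to be fixed.

Choose $\bx_j$ with $Q_j(\bx_j)\to N$. Let $S_j\in[0,\infty]$ be the first time at which $x_0$ reaches $\{|d|\le d_0\}$, and maximize $Q_j-t/j$ along the flow over $0\le t\le S_j$. Outside $\{|d|<d_0\}$ the proof of \eqref{diff} applies, with $X$, $|a|$ and $0$ in place of $\tau$, $a$ and $\mu$. By Step 1 and the argument of Step 2 in Section \ref{sec4}, the maximum cannot occur before $S_j$ when $j$ is large. We may thus assume that $Q_j(\bx_j)\to N$ and $|d(x_0)|\le d_0$.

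We continue the flow until $x_0\in E$, which takes time at most $d_0$. Let $\eta_0$ be as in Lemma \ref{key}(iii). As long as $Q_j\ge N-\eta_0$, we have $\Box v_j<0$ and $|\omega'|\le C\omega$. Moreover $\pm a_{\delta_j}(x_0)\ge0$. So \eqref{product}, \eqref{adelta} and \eqref{bcd} give
\begin{equation}\label{loss}
Q_j'\ge-C_4-C\norm{v_j}_\infty\,r^{-1-\alpha}\,|\Box a_{\delta_j}|,
\end{equation}
where $C_4$ does not depend on $d_0$ or $j$.

Along this flow $r$ changes by at most a bounded factor. In the coordinates $(z,d)$, with $z$ in a chart of $E$, the flow is a translation. In these coordinates the quadruple is within $C(|m|+r^2)$ of a parallelogram with sides $O(r)$. We write the second difference over that parallelogram as an integral of $D^2a_{\delta_j}$. By \eqref{adelta}, the integral of $|D^2a_{\delta_j}|$ along each flow line is bounded. Hence
\[
\int|\Box a_{\delta_j}|\,dt\le C(|m|+r^2)\le Cr^{1+\alpha}.
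\]
By \eqref{loss}, $Q_j$ decreases by at most $C_4d_0+o(1)$. Fix $d_0<\eta_0/(2C_4)$. Then, for large $j$, the inequality $Q_j\ge N-\eta_0$ persists until $x_0\in E$.

At that time all four points have $|d|\le Cr$. The functions $\psi_j(z,d)=\phi_j(z)+\int_0^dg_j(z,t)\,dt$ tend to $0$ in $C^{1,\alpha}$. Integrating \eqref{bcd} gives $|u_j-\psi_j|\le C\norm{v_j}_\infty d^2$. Thus $\Box u_j=o(r^{1+\alpha})$, which contradicts Lemma \ref{key}(i). This proves the claim.

\smallskip
Step 3. We construct approximate solutions. Let $u$ be the given viscosity solution, and choose $\varepsilon,\tilde u,\eta$ as in Section \ref{sec5}. Fix $\sigma\in C^2(\Gamma)$ with $\pm\sigma>0$ on $\Gamma^\pm$ and $\sigma=-d$ near $E$. We seek $w_\delta\in C^{1,\alpha}(\Ob)$ with
\begin{equation}\label{appr}
\begin{cases}
|Dw_\delta|^\gamma F(D^2w_\delta)=f+w_\delta-u&\text{in }\Omega,\\
\tau\cdot Dw_\delta+a_\delta\,\partial_\nu w_\delta=g+\eta\sigma(w_\delta-\tilde u)&\text{on }\Gamma,\\
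w_\delta=\phi&\text{on }E.
\end{cases}
\end{equation}
Near $E$ let $\psi\in C^{1,\alpha}$ solve $\partial_d\psi=g+\eta\sigma(\psi-\tilde u)$ with $\psi=\phi$ on $E$. Choose $\rho,\xi\in C^2(\Gamma)$ as follows:
\begin{itemize}
\item $\pm\rho\ge0$ on $\Gamma^\pm$, $\rho=0$ near $E$, and $\rho=\pm1$ for $|d|\ge\delta/2$;
\item $\xi\ge0$, $\xi=1$ for $|d|\le\delta/2$, and $\xi=0$ for $|d|\ge\delta$.
\end{itemize}
For a constant $A>0$ consider the boundary condition
\begin{equation}\label{aux}
\rho\big[\tau\cdot Dw+a_\delta\,\partial_\nu w-g-\eta\sigma(w-\tilde u)\big]=A\xi\,(w-\psi).
\end{equation}
It has the form in \eqref{equ}, with tangential field $\rho\tau$, normal component $\rho a_\delta\ge0$, and zero order coefficient $\eta\rho\sigma+A\xi>0$.

A forward trajectory of $\rho\tau$ that avoids $\{\xi>0\}$ is a trajectory of $X$ staying in $\{|d|>2\delta\}$. It therefore meets $\{\rho a_\delta>0\}$. Lemma \ref{escape}, with $e=\rho a_\delta+\xi$, gives $\chi_0$ with $\partial_{\rho\tau}\chi_0\ge c-T\xi$ on $\{\rho a_\delta=0\}$. Taking a large multiple of $\chi_0$, and then $A$ large, we see that \eqref{aux} satisfies (B).

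Lemma \ref{solve} now gives $w_\delta\in C^{1,\alpha}(\Ob)$ satisfying \eqref{aux} and the equation in \eqref{appr}. For $|d|\le\delta$, the function $y=w_\delta-\psi$ satisfies
\[
\rho\,\partial_dy=(\eta\rho\sigma+A\xi)\,y .
\]
So $y=0$ where $\rho=0$, and elsewhere $|y|$ is nondecreasing as $d$ moves towards $0$. Hence $y=0$ for $|d|\le\delta$. For $|d|\ge\delta$ we have $\xi=0$ and $|\rho|=1$. This proves \eqref{appr}.

\smallskip
Step 4. We pass to the limit. For small $\varepsilon$, Step 2 applies to \eqref{appr} and the term $\eta\sigma w_\delta$ can be absorbed:
\begin{equation}\label{final}
\norm{w_\delta}_{C^{1,\alpha}}\le C\Big(\norm{w_\delta}_\infty+\norm{f+w_\delta-u}_\infty^{\frac1{1+\gamma}}+\norm g_{C^{1,\alpha}}+\norm\phi_{C^{1,\alpha}}+\varepsilon\Big).
\end{equation}

We check that $M=\norm{w_\delta}_\infty$ is bounded as $\delta\to0$, for fixed $\varepsilon$. By symmetry, suppose that $M=w_\delta(x)$. If $x\in\Omega$, the equation gives $M\le\norm f_\infty+\norm u_\infty$. If $x\in E$, then $M\le\norm\phi_\infty$. If $x\in\Gamma^\pm$, the boundary condition gives
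\[
\eta|\sigma(x)|\,(M-\norm{\tilde u}_\infty)\le\norm g_\infty .
\]
For large $M$ this implies $\dist(x,E)\le C/M$. Then \eqref{final} yields $M\le\norm\phi_\infty+C(M+1)/M$, so $M$ is bounded in this case too.

A subsequence of $w_\delta$ therefore converges in $C^1(\Ob)$ to a function $w$ that satisfies \eqref{final}, and \eqref{appr} with $a$ in place of $a_\delta$. Suppose that $\max(u-w)>\varepsilon$. The maximum is not attained on $E$, where $u=w$. At a maximum point on $\Gamma^\pm$ we would have
\[
\pm(\beta\cdot Dw-g)=\eta|\sigma|(w-\tilde u)<0,
\]
contrary to Lemma \ref{test}. Interior maxima are then excluded as in Section \ref{sec5}. Arguing in the same way for $w-u$, we obtain $|u-w|\le\varepsilon$. Letting $\varepsilon\to0$ in \eqref{final} gives $u\in C^{1,\alpha}(\Ob)$ and \eqref{est2}.
\end{proof}

\end{document}
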